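\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{Fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\Rad}{\operatorname{Rad}}

\title{\textbf{Irreducibility of the Lawrence representations\\ of the braid group over an arbitrary field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection*{The Problem and the Main Results}

The Lawrence representations $W_{n,m}$ of the braid group $B_n$ have degree $\binom{n+m-2}{m}$ and depend on two parameters $q$ and $t$. The first one, $m=1$, is the reduced Burau representation. The second one is the Lawrence--Krammer representation. Levaillant \cite{L1} found the complex parameters for which $W_{n,2}$ is reducible, assuming that the associated Iwahori--Hecke algebra is semisimple. We solve this problem for every $m$ as soon as $n\geq m+3$, over any field and with no assumption on the parameters.

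Let $K$ be a field and let $q,t\in K^\times$. Our normalization is fixed in Section 2; the eigenvalues of a generator $\s_i$ on $W_{n,m}$, $n\ge3$, are
\[
\mu_a=(-1)^aq^at^{a(a-1)/2},\qquad 0\le a\le m .
\]
We write $[j]=1+t+\dots+t^{j-1}$ and
\[
D_{n,m}=\prod_{j=2}^{m}[j]\;\prod_{k=0}^{m-1}(1-qt^k)\;\prod_{k=m-1}^{2m-2}(1-q^nt^k).
\]

\begin{maintheo}
Let $K$ be any field and let $q,t\in K^\times$.
\begin{enumerate}
\item Let $m\geq 3$ and $n\geq m+3$. Then $W_{n,m}$ is irreducible if and only if $D_{n,m}\neq0$.
\item For $n\geq4$, $W_{n,2}$ is irreducible if and only if
\[(1+t)(1-qt)(1-q^nt)(1-q^nt^2)\neq0.\]
For $n=3$, the same holds with the factor $1-qt$ removed.
\end{enumerate}
Whenever these representations are irreducible, they are absolutely irreducible.
\end{maintheo}

The parameters $l,r$ of \cite{L1} correspond to $q=r^{-2}$ and $t=r^3/l$. The four factors in point 2 then vanish at $l=-r^3$, $l=r$, $l=r^{3-2n}$ and $l=\pm r^{3-n}$ respectively. So point 2 is the Main Theorem of \cite{L1}, freed from its hypotheses. The principal new result is point 1.

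Most of the criterion survives when $n$ is small compared with $m$. We use two conditions:
\begin{itemize}
\item[(H)] $[j]\,(1-qt^{j-1})\neq0$ for $1\le j\le m$;
\item[(S)] $\mu_a\neq\mu_i$ whenever $0\le i<a$ and $3\le a\le m$.
\end{itemize}
Condition (H) says that the first two products in $D_{n,m}$ are nonzero. Condition (S) is empty for $m\le2$. Each condition for $m$ implies the same condition for all smaller integers.

\begin{theoA}
Let $m\ge3$ and $n\geq6$. If $D_{n,m}=0$, then $W_{n,m}$ is reducible.
\end{theoA}

\begin{theoB}
Let $m\ge1$ and $n\geq3$, and assume that $n\ge m+3$ or that {\rm(S)} holds. If $D_{n,m}\neq0$, then $W_{n,m}$ is absolutely irreducible.
\end{theoB}

If (S) fails, then $q^At^B=1$ for some positive integers $A,B$. In the absence of such a relation, for instance when exactly one of $q,t$ is a root of unity, the criterion of point 1 therefore holds for all $n\geq6$ and all $m\geq3$.

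When only the last product in $D_{n,m}$ vanishes, we find every invariant subspace. This extends Theorems A and B of \cite{L1} and the corresponding cases of its Theorem E. The operator $F$ is defined in Section 2.

\begin{theoC}
Let $m\ge1$ and $n\geq3$. Assume {\rm(H)}, and assume that $n\ge m+3$ or that {\rm(S)} holds. Suppose that $q^nt^{m+i-1}=1$ for some $i$ with $0\le i<m$.
\begin{enumerate}
\item If $t\neq1$, then $F^{m-i}W_{n,i}$ is the only nonzero proper invariant subspace of $W_{n,m}$. It is isomorphic to $W_{n,i}$.
\item If $t=1$, the nonzero invariant subspaces of $W_{n,m}$ are the members of the chain $F^mW_{n,0}\subset F^{m-1}W_{n,1}\subset\dots\subset W_{n,m}$.
\end{enumerate}
\end{theoC}

The bound $n\geq m+3$ cannot be lowered to $n\geq m+1$, even over $\mathbb C$ (Section 7). We do not decide whether Theorem B holds for $n=m+2$ without (S), and we do not classify the invariant subspaces when (H) fails.

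\subsection*{The Approach}

In \cite{L1}, a proper invariant subspace is shown to be killed by the elements $e_i$ of the BMW algebra, which act with rank one. For general $m$ we look for a rank one operator in the group algebra of $B_n$. When (S) holds, a polynomial in $\s_1$ will do. At roots of unity this polynomial may act by zero, but we show that under (H) the product
\[
(\s_1-1)(\s_1+q)\cdot(\s_3-1)(\s_3+q)\cdots,
\]
ending with a linear factor if $m$ is odd, always has rank one. The main step is to prove that its image generates $W_{n,m}$ when $n\geq m+3$. An argument modelled on James's submodule theorem \cite{Jam} then places every proper invariant subspace in the radical of the Shapovalov form. This radical is computed by the usual $\mathfrak{sl}_2$ calculation. When (H) fails, we exhibit invariant subspaces directly.

\subsection*{Some History and Recent Developments}

Lawrence \cite{Law} constructed her representations on the homology of configuration spaces. They are identified with highest weight spaces in tensor powers of a quantum Verma module by Jackson and Kerler \cite{JK} for $m=2$, and by Kohno \cite{Koh} and Martel \cite{Mar} in general. We use the model of \cite{JK}. Two integral forms of the same generic representation have the same composition factors after specialization, by the Brauer--Nesbitt theorem. Thus our irreducibility criteria do not depend on the model. The comparison with the representation of \cite{L1} rests on \cite[Theorem 2]{JK} and \cite[\S2]{L2}.

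For $m=1$ the criterion is due to Formanek \cite{For}. For $m=2$, the work of \cite{L1} was continued in \cite{LW,L2}. The case $m=2$ can also be approached through the Gram determinants of Rui and Si \cite{RS} and, for $n=3$, through the classification of Tuba and Wenzl \cite{TW}. We claim no novelty for its list of parameters. Recently Hoang and Souli\'e \cite{HS} computed the invariants and coinvariants for $m\le2$ at all complex parameters.

For general $m$, the results known to us concern generic parameters. Chen \cite{Che} announced irreducibility when $q$ and $t$ are multiplicatively independent. Jackson and Kerler \cite[Theorem 3]{JK} proved it over the field of rational functions. Lacabanne, Tubbenhauer and Vaz \cite{LTV} proved it over any field, also for colored representations and pure braid groups. They need a genericity condition on the highest weights, and a quantum parameter that has infinite order or is classical in characteristic zero. In their outlook they raise the question of an analogue of Formanek's criterion for the higher representations. The Main Theorem gives one.

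The invariant subspaces in Section 5.3 are variants of familiar truncations of the Verma module; see \cite{Law,JK} for the Temperley--Lieb case and \cite{Ang} for roots of unity.

\section{Background and Notations}

We set $[j]!=[1]\cdots[j]$ and $(z;t)_k=(1-z)(1-zt)\cdots(1-zt^{k-1})$. The symbol $\binom{a}{b}_t$ is the Gaussian binomial polynomial evaluated at $t$.

Let $V$ be the $K$-vector space with basis $u_0,u_1,\dots$. The \emph{monomials} $u_\al=u_{\al_1}\ot\dots\ot u_{\al_n}$ form a basis of $V^{\ot n}$. We call the $\al_a$ the \emph{entries} of $u_\al$ and their sum its \emph{degree}. Let $U_{n,d}$ be the span of the monomials of degree $d$, with $V^{\ot0}=U_{0,0}=K$. We write $u_0^k$ for $u_0^{\ot k}$, and $\epsilon_a$ for the $a$-th unit vector. Define $\s$ on $V\ot V$ by
\begin{equation}\label{R}
\s u_{i,j}=\sum_{k=0}^i c(j,k)\,(qt^j)^{i-k}\,u_{j+k,\,i-k},\qquad c(j,k)=\binom{j+k}{k}_t(qt^j;t)_k ,
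\end{equation}
and let $\s_a$ act as $\s$ on the factors $a$ and $a+1$. Define
\begin{align*}
Eu_\al&=\sum_{a:\ \al_a>0}t^{\al_1+\dots+\al_{a-1}}\,u_{\al-\epsilon_a},\\
Fu_\al&=\sum_{a}q^{a-1}t^{\al_1+\dots+\al_{a-1}}[\al_a+1](1-qt^{\al_a})\,u_{\al+\epsilon_a}.
\end{align*}

\begin{Fact}[{\cite[\S2]{JK}}]
The $\s_a$ define a representation of $B_n$ on $V^{\ot n}$ that commutes with $E$ and $F$. Moreover,
\begin{equation}\label{EF}
EF-tFE=1-q^nt^{2d}\qquad\text{on }U_{n,d}.
\end{equation}
\end{Fact}

To translate from \cite{JK}, let $p$ be the quantum parameter, $s$ the highest weight parameter and $v_\al$ the basis used there. Put
\[
q=s^{-2},\qquad t=p^2,\qquad u_\al=s^{\sum_a a\al_a}\;t^{\sum_{a<b}\al_a\al_b}\;v_\al .
\]
Their $R$-matrix becomes \eqref{R}, and their operators $E$ and $F^{(1)}$ act on $U_{n,d}$ as $s^nE$ and $t^{-d}F$. The identities of the Fact thus hold over $\mathbb Z[q^{\pm1},t^{\pm1}]$, hence over $K$. The map \eqref{R} is invertible, since it is the flip composed with a triangular map whose diagonal entries are units.

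The \emph{Lawrence representation} is
\[
W_{n,m}=U_{n,m}\cap\ker E .
\]
For homogeneous $w$ we have
\begin{equation}\label{Leib}
E(w\ot w')=Ew\ot w'+t^{\deg w}\,w\ot Ew',
\end{equation}
so that $W_{a,i}\ot W_{b,j}\subseteq W_{a+b,i+j}$. Two instances of \eqref{R} will be used often:
\begin{equation}\label{two}
\s u_{0,j}=u_{j,0},\qquad
\s u_{1,j-1}=qt^{j-1}u_{j-1,1}+[j](1-qt^{j-1})\,u_{j,0}.
\end{equation}

\begin{lemma}\label{pi}
Let $n\ge1$. Write $w\in W_{n,m}$ as $\sum_jw_j\ot u_j$ and set $\pi(w)=w_0$. Then $\pi:W_{n,m}\to U_{n-1,m}$ is an isomorphism of $B_{n-1}$-modules, and $E:U_{n,m}\to U_{n,m-1}$ is onto.
\end{lemma}

\begin{proof}
By \eqref{Leib}, $Ew=0$ means that $w_{j+1}=-t^{j+1-m}Ew_j$ for all $j$. So $w_0$ is arbitrary and determines $w$. The equivariance is clear. The surjectivity follows from $\dim U_{n,m}-\dim U_{n-1,m}=\dim U_{n,m-1}$.
\end{proof}

\begin{lemma}\label{cable}
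Let $w\in W_{a,d}$ and let $y$ be a monomial. Some braid sends $w\ot y$ to a nonzero multiple of $y\ot w$.
\end{lemma}

\begin{proof}
We claim that for every $w\in U_{a,d}$,
\[
\s_1\s_2\cdots\s_a(w\ot u_j)=\sum_k c(j,k)(qt^j)^{d-k}\,u_{j+k}\ot E^kw .
\]
For $a=1$ this is \eqref{R}. For $a>1$, take $w=w'\ot w''$ with $\deg w'=d'$, and apply the induction hypothesis first to $w''$, then to $w'$. The result follows from the two identities below, in which $k=k'+k''$:
\[
c(j,k'')\,c(j+k'',k')=\binom{k}{k'}_tc(j,k),
\]
\[
E^k(w'\ot w'')=\sum_{k'+k''=k}\binom{k}{k'}_t\,t^{k''(d'-k')}E^{k'}w'\ot E^{k''}w''.
\]
The second one is the quantum binomial formula applied to \eqref{Leib}. If $Ew=0$, the claim gives $w\ot u_j\mapsto(qt^j)^du_j\ot w$. We repeat this for each entry of $y$.
\end{proof}

Under (H), define a nondegenerate symmetric bilinear form on each $U_{n,d}$, $d\le m$, by declaring the monomials orthogonal and setting
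\[
\langle u_\al,u_\al\rangle=\prod_{a=1}^n\frac{1}{q^{(a-1)\al_a}\,[\al_a]!\,(q;t)_{\al_a}} .
\]

\begin{lemma}\label{form}
Assume {\rm(H)}. In degrees at most $m$, each $\s_a$ is self-adjoint and $F$ is adjoint to $E$. In particular, $F$ is injective on $U_{n,d}$ for $d<m$.
\end{lemma}

\begin{proof}
Both $\langle Fu_\al,u_{\al+\epsilon_a}\rangle$ and $\langle u_\al,Eu_{\al+\epsilon_a}\rangle$ are equal to $t^{\al_1+\dots+\al_{a-1}}\langle u_\al,u_\al\rangle$. So $F$ is the adjoint of a surjective map.

For $\s_a$ it suffices to treat $n=2$. Let $i+j=i'+j'$ and $k=i-j'=i'-j$. Then $\langle\s u_{i,j},u_{i',j'}\rangle$ is zero if $k<0$, and otherwise equals
\[
\frac{t^{jj'}}{[k]!\,[j]!\,[j']!\,(q;t)_j\,(q;t)_{j'}} .
\]
This is symmetric in $(i,j)$ and $(i',j')$.
\end{proof}

\section{The Case $n=2$}

By Lemma \ref{pi}, $W_{2,a}$ is a line. It is spanned by
\[
x_a=\sum_{b=0}^a(-1)^bt^{b(b-1)/2}\,u_{b,a-b}.
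\]
Thus $x_0=u_{0,0}$, $x_1=u_{0,1}-u_{1,0}$ and $x_2=u_{0,2}-u_{1,1}+tu_{2,0}$. The coefficient of $u_{0,a}$ in $\s x_a$ shows that $\s x_a=\mu_ax_a$. Put
\[
P_a(X)=\prod_{0\le i<a}(X-\mu_i).
\]

\begin{lemma}\label{Pa}
We have $P_a(\s)U_{2,d}=0$ for $d<a$, and $P_a(\s)U_{2,a}\subseteq Kx_a$.
\end{lemma}

\begin{proof}
If $P_a(\s)$ kills $U_{2,a-1}$, then $P_a(\s)U_{2,a}\subseteq\ker E$, because $E$ commutes with $\s$. Hence $P_a(\s)U_{2,a}\subseteq Kx_a$, and $P_{a+1}(\s)$ kills $U_{2,a}$. The lemma follows by induction from $U_{2,-1}=0$.
\end{proof}

\begin{lemma}\label{nonzero}
Assume {\rm(H)} and let $a\le m$. If $a\le2$, or if {\rm(S)} holds, then $P_a(\s)u_{0,a}\neq0$.
\end{lemma}

\begin{proof}
The case $a=0$ is trivial, and $(\s-1)u_{0,1}=-x_1$. From $\s u_{0,2}=u_{2,0}$ and
\[
\s u_{2,0}=q^2u_{0,2}+q(1-q)u_{1,1}+(1-q)(1-qt)u_{2,0}
\]
we get
\[
(\s-1)(\s+q)u_{0,2}=q(q-1)\,x_2 .
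\]
This is nonzero by (H). For $a\ge3$, Lemma \ref{form} and (S) give
\[
\langle P_a(\s)u_{0,a},x_a\rangle=P_a(\mu_a)\langle u_{0,a},u_{0,a}\rangle\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{cyclic}
Assume {\rm(H)} and {\rm(S)}. For $d\le m$, the vector $u_{0,d}$ generates $U_{2,d}$ under $\s$.
\end{lemma}

\begin{proof}
For $0\le a\le d$ we have $E^{d-a}P_a(\s)u_{0,d}=P_a(\s)u_{0,a}$, which is a nonzero multiple of $x_a$. So $P_a(\s)u_{0,d}$ lies in $\ker E^{d-a+1}$ and not in $\ker E^{d-a}$. These $d+1$ vectors are linearly independent.
\end{proof}

\section{Generalization}

In this section we assume (H) and find vectors that generate $W_{n,m}$. A monomial is called \emph{squarefree} if all its entries are $0$ or $1$.

\begin{lemma}\label{sqfree}
If $k\geq m$, every squarefree monomial of degree $m$ generates the $B_k$-module $U_{k,m}$.
\end{lemma}

\begin{proof}
By the first formula in \eqref{two}, two monomials with the same sequence of nonzero entries lie in the same orbit. So the submodule $M$ generated by one squarefree monomial contains all of them.

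We show that $M$ contains every monomial, by descending induction on the number of its nonzero entries. A monomial that is not squarefree has an entry $j\geq2$. It also has a zero entry, since $k\geq m$. After moving the zeros, we may write it as $y\ot u_{j,0}\ot y'$. The monomials $y\ot u_{1,j-1}\ot y'$ and $y\ot u_{j-1,1}\ot y'$ have one more nonzero entry, so they lie in $M$. By (H) and the second formula in \eqref{two}, so does $y\ot u_{j,0}\ot y'$.
\end{proof}

\begin{Prop}\label{gen1}
If $m\geq1$ and $n\geq m+2$, then $x_1\ot W_{n-2,m-1}$ generates $W_{n,m}$.
\end{Prop}

\begin{proof}
Let $N$ be the $B_n$-submodule that it generates. Put $U=U_{n-1,m}$ and $\overline N=\pi(N)$. By Lemma \ref{pi}, $\overline N$ is a $B_{n-1}$-submodule of $U$ containing $x_1\ot U_{n-3,m-1}$. By Lemma \ref{cable}, it contains every vector of $U$ of the form
\[
y\ot(u_{0,1}-u_{1,0})\ot y',
\]
with $y,y'$ monomials. Consequently all the squarefree monomials have the same class $\omega$ in $U/\overline N$.

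Let $1\le i\le n-2$. Since $n-1\geq m+1$, some squarefree monomial of $U$ has the entries $0,1$ in positions $i,i+1$. Its image under $\s_i$ is again a squarefree monomial. Hence $\s_i\omega=\omega$. By Lemma \ref{sqfree}, $U/\overline N=K\omega$.

Suppose that $\omega\neq0$. Then $\overline N$ is the kernel of a nonzero $B_{n-1}$-invariant linear form on $U$. As $U$ is cyclic, such a form is unique up to a scalar. By Lemma \ref{pi}, $E^m:U\to U_{n-1,0}\simeq K$ is such a form. Therefore $\overline N=U\cap\ker E^m$.

Now $\pi(x_m\ot u_0^{n-2})=x_m\ot u_0^{n-3}$ is killed by $E$, so $x_m\ot u_0^{n-2}\in N$. By Lemma \ref{cable}, $u_0^{n-2}\ot x_m\in N$ as well. But $\pi(u_0^{n-2}\ot x_m)$ is a nonzero multiple of $u_0^{n-2}\ot u_m$, which $E^m$ sends to $u_0^{n-1}\ne0$. This is a contradiction. Thus $\omega=0$ and $N=W_{n,m}$.
\end{proof}

\begin{Prop}\label{gen2}
If $m\geq2$ and $n\geq m+3$, then $x_2\ot W_{n-2,m-2}$ generates $W_{n,m}$.
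\end{Prop}

\begin{proof}
The submodule $N$ that it generates contains $x_2\ot u_0^2\ot W_{n-4,m-2}$. By Lemma \ref{cable}, it contains $u_0\ot x_2\ot u_0\ot W_{n-4,m-2}$. The operator $(\s_1-1)(\s_3-1)$ kills $u_{0,0,2,0}$ and $u_{0,2,0,0}$. Since $(\s-1)u_{0,1}=-x_1$ and $(\s-1)u_{1,0}=qx_1$, we get
\[
(\s_1-1)(\s_3-1)(u_0\ot x_2\ot u_0)=q\,x_1\ot x_1 .
\]
So $N\supseteq x_1\ot x_1\ot W_{n-4,m-2}$.

As $n-2\geq(m-1)+2$, Proposition \ref{gen1} applies on the last $n-2$ strands and gives $N\supseteq x_1\ot W_{n-2,m-1}$. A second application of Proposition \ref{gen1} gives $N=W_{n,m}$.
\end{proof}

\begin{Prop}\label{gen3}
Let $m\ge1$ and $n\ge3$. Assume that $n\geq m+3$ or that {\rm(S)} holds. There are positive integers $a_1,\dots,a_g$ with sum $m$ and $2g\le n$ such that $P_{a_c}(\s)u_{0,a_c}\neq0$ for every $c$, and such that
\[
z=x_{a_1}\ot\dots\ot x_{a_g}\ot u_0^{n-2g}
\]
generates $W_{n,m}$.
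\end{Prop}

\begin{proof}
If $n\geq m+3$, take $(a_1,\dots,a_g)=(2,\dots,2)$ or $(2,\dots,2,1)$, according to the parity of $m$. Then $2g\le m+1$. The vector $z$ generates $W_{n,m}$ by induction on $m$. This is trivial for $m=0$, and is Proposition \ref{gen1} for $m=1$. The step from $(n-2,m-2)$ to $(n,m)$ is Proposition \ref{gen2}.

If (S) holds, take $g=1$ and $a_1=m$. We claim that $u_0^{k-1}\ot u_d$ generates $U_{k,d}$ for all $k\geq1$ and $d\le m$. This is clear for $k=1$. For $k\geq2$, Lemma \ref{cyclic} shows that the submodule it generates contains $u_0^{k-2}\ot u_j\ot u_{d-j}$ for all $j\le d$. By induction on $k$, that submodule contains each $U_{k-1,j}\ot u_{d-j}$, which proves the claim. Taking $k=n-1$ and using Lemma \ref{pi}, we see that $u_0^{n-2}\ot x_m$ generates $W_{n,m}$. By Lemma \ref{cable}, so does $z$.

In both cases the nonvanishing statement is Lemma \ref{nonzero}.
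\end{proof}

\section{Proof of the Main Theorem}

\subsection{Properties of the representation}

Assume (H). Let $\Rad=W_{n,m}\cap W_{n,m}^\perp$, the orthogonal being taken in $U_{n,m}$. By Lemma \ref{form}, $\Rad$ is an invariant subspace and $W_{n,m}^\perp=FU_{n,m-1}$. Hence
\begin{equation}\label{rad}
\Rad=F\big(\ker EF|_{U_{n,m-1}}\big).
\end{equation}

\begin{Prop}\label{sub}
Assume {\rm(H)} and the hypotheses of Proposition \ref{gen3}. Every proper invariant subspace of $W_{n,m}$ is contained in $\Rad$.
\end{Prop}

\begin{proof}
With the notations of Proposition \ref{gen3}, let
\[
\Pi=P_{a_1}(\s_1)P_{a_2}(\s_3)\cdots P_{a_g}(\s_{2g-1}).
\]
The space $U_{n,m}$ is the direct sum of the spaces $U_{2,d_1}\ot\dots\ot U_{2,d_g}\ot U_{n-2g,d}$ with $d_1+\dots+d_g+d=m$. By Lemma \ref{Pa}, $\Pi$ kills such a summand unless $d_c\geq a_c$ for all $c$. These inequalities force $d_c=a_c$ and $d=0$. On that summand $\Pi$ is nonzero, with image $Kz$.

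Thus $\Pi U_{n,m}=Kz$. As a product of commuting self-adjoint operators, $\Pi$ is self-adjoint. So its kernel in $U_{n,m}$ is $z^\perp$.

Let $M$ be a proper invariant subspace of $W_{n,m}$. It does not contain the generator $z$. Since $\Pi M\subseteq M\cap Kz$, we have $\Pi M=0$, that is, $M\perp z$. The $\s_i$ are self-adjoint and preserve $M$. Hence $M$ is orthogonal to the whole orbit of $z$, which spans $W_{n,m}$.
\end{proof}

\subsection{The case $q^nt^k=1$}

For $0\le i\le d$, put $\lambda_{d,i}=[d-i+1](1-q^nt^{d+i})$.

\begin{lemma}\label{eig}
The characteristic polynomial of $EF$ on $U_{n,d}$ is
\[
\prod_{i=0}^d(X-\lambda_{d,i})^{\dim W_{n,i}} .
\]
Moreover, $EF^{d-i+1}w=\lambda_{d,i}F^{d-i}w$ for $w\in W_{n,i}$.
\end{lemma}

\begin{proof}
We have $\lambda_{d,d}=1-q^nt^{2d}$, and $\lambda_{d,i}=t\lambda_{d-1,i}+1-q^nt^{2d}$ for $i<d$. The operator $FE$ vanishes on $W_{n,d}$. The isomorphism $U_{n,d}/W_{n,d}\simeq U_{n,d-1}$ induced by $E$ carries it to $EF$. Both statements now follow from \eqref{EF} by induction on $d$.
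\end{proof}

\begin{Prop}\label{inf}
Assume {\rm(H)} and let $n\geq3$. If $D_{n,m}\neq0$, then $\Rad=0$. If $q^nt^{m+i-1}=1$ with $0\le i<m$, then $F^{m-i}W_{n,i}$ is a nonzero proper invariant subspace of $W_{n,m}$. It is isomorphic to $W_{n,i}$ and is contained in $\Rad$.
\end{Prop}

\begin{proof}
The eigenvalues of $EF$ on $U_{n,m-1}$ are
\[
\lambda_{m-1,i}=[m-i](1-q^nt^{m+i-1}),\qquad 0\le i<m.
\]
With \eqref{rad}, this gives the first statement. If $\lambda_{m-1,i}=0$, Lemma \ref{eig} and \eqref{rad} show that $F^{m-i}W_{n,i}\subseteq\Rad$. The map $F^{m-i}$ is equivariant, and it is injective by Lemma \ref{form}. Finally $0<\dim W_{n,i}<\dim W_{n,m}$, because $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $D_{n,m}\neq0$, then (H) holds, and $W_{n,m}$ is irreducible by Propositions \ref{sub} and \ref{inf}. The hypotheses are preserved by any extension of $K$.
\end{proof}

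\subsection{The cases $qt^k=1$ and $[j]=0$}

Let $X\subseteq U_{n,m}$ be an invariant subspace spanned by monomials. If $X$ omits a monomial whose last entry is $0$, then $X\cap W_{n,m}\neq W_{n,m}$ by Lemma \ref{pi}. In that situation, one nonzero vector of $X\cap W_{n,m}$ proves that $W_{n,m}$ is reducible.

\begin{proof}[Proof of Theorem A]
By Proposition \ref{inf}, we may assume that (H) fails. There are two cases.

\medskip
\noindent\emph{Suppose that $qt^{h-1}=1$ with $1\le h\le m$.} Call an entry \emph{large} if it is at least $h$. If $j<h\le j+k$, then $(qt^j;t)_k=0$. So in any nonzero term of \eqref{R}, the entry $j+k$ is large only if $j$ is, and $i-k$ is large only if $i$ is. Hence the span $X_e$ of the monomials with at most $e$ large entries is invariant.

Take $e=\min(\lfloor m/h\rfloor,3)-1$. The monomial with entries $h,\dots,h$ ($e$ times), then $m-eh$, then zeros, has $e+1$ large entries and ends with $0$. It remains to find a nonzero vector in $X_e\cap W_{n,m}$.

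If $e=2$, we take $x_m\ot u_0^{n-2}$. If $e\le1$, then $3\le m<(e+2)h\le 3h$. So $h\geq2$, and
\[
m\le(e+2)h-1\le\big((e+1)h-1\big)+2(h-1).
\]
We can therefore write $m=a+b+c$ with $0\le a<(e+1)h$ and $0\le b,c<h$. The vector $x_a\ot x_b\ot x_c\ot u_0^{n-6}$ lies in $X_e\cap W_{n,m}$.

\medskip
\noindent\emph{Suppose that $[\ell]=0$ with $2\le \ell\le m$}, and choose $\ell$ minimal. Then $t$ is a root of the cyclotomic polynomial $\Phi_\ell$. The multiplicity of $\Phi_\ell$ in the Gaussian polynomial $\binom{j+k}{k}_t$ is
\[
\lfloor(j+k)/\ell\rfloor-\lfloor j/\ell\rfloor-\lfloor k/\ell\rfloor .
\]
This number is therefore zero for any nonzero term of \eqref{R}. We also have $\lfloor(i-k)/\ell\rfloor\le\lfloor i/\ell\rfloor-\lfloor k/\ell\rfloor$. So the generators never increase $\sum_a\lfloor\al_a/\ell\rfloor$.

The span $X$ of the $u_\al$ with $\sum_a\lfloor\al_a/\ell\rfloor<\lfloor m/\ell\rfloor$ is thus invariant. It omits $u_m\ot u_0^{n-1}$, and it contains the nonzero vector $x_{\ell-1}\ot x_1\ot x_{m-\ell}\ot u_0^{n-6}$ of $W_{n,m}$.
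\end{proof}

\subsection{Proof of the Main Theorem}

If $m\geq3$ and $n\geq m+3$, then $n\geq6$. So point 1 follows from Theorems A and B.

Let $m=2$ and $n\geq3$. Condition (S) is empty. If (H) holds, point 2 follows from Theorem B and Proposition \ref{inf}. Otherwise $(1+t)(1-qt)(1-q)=0$, and we go through the possibilities. Let $X$ be the span of the squarefree monomials of degree $2$. By \eqref{two}, $X$ is invariant when $t=-1$ or $qt=1$, and it omits $u_2\ot u_0^{n-1}$.

\begin{itemize}
\item \emph{$t=-1$.} The vector $(u_{0,1,1}-u_{1,0,1}+u_{1,1,0})\ot u_0^{n-3}$ lies in $X\cap W_{n,2}$. So $W_{n,2}$ is reducible.

\item \emph{$qt=1$ and $n\geq4$.} The vector $x_1\ot x_1\ot u_0^{n-4}$ lies in $X\cap W_{n,2}$. So $W_{n,2}$ is reducible.

\item \emph{$q=1$ and $t\neq-1$.} The span $Y$ of the $u_{2\epsilon_a}$ is invariant, and $E$ is injective on it. Comparing dimensions, $W_{n,2}\simeq U_{n,2}/Y$. This quotient has the basis $u_{\epsilon_a+\epsilon_b}$, $a<b$. The generator $\s_i$ permutes the basis through the transposition $(i,i+1)$, except that it multiplies $u_{\epsilon_i+\epsilon_{i+1}}$ by $t$.

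If $t=1$, the sum of the basis vectors is fixed, so the representation is reducible. If $t\neq1$, then $\s_1^2-1$ is a nonzero multiple of a coordinate projection. The coordinate lines are permuted transitively, so the representation is absolutely irreducible.

\item \emph{$qt=1$, $n=3$ and $q\neq\pm1$.} The map $E:X\to U_{3,1}$ has determinant $\pm t(1+t)\neq0$. Hence $W_{3,2}\simeq U_{3,2}/X$. The lines spanned by $u_{2,0,0}$, $u_{0,2,0}$, $u_{0,0,2}$ in this quotient are permuted transitively, and $\s_1^2$ acts as $\operatorname{diag}(q^2,q^2,1)$. As in the previous case, the representation is absolutely irreducible.
\end{itemize}

These cases are exhaustive, and in each of them the conclusion is the one stated in point 2. This ends the proof of the Main Theorem. \qed

\section{The Uniqueness Theorem}

\begin{proof}[Proof of Theorem C]
Suppose first that $t\neq1$. By (H), $t^j\neq1$ for $1\le j\le m$. So exactly one of $\lambda_{m-1,0},\dots,\lambda_{m-1,m-1}$ vanishes, namely $\lambda_{m-1,i}$. By Lemma \ref{eig} and \eqref{rad}, $\dim\Rad\le\dim W_{n,i}$. Proposition \ref{inf} then gives
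\[
\Rad=F^{m-i}W_{n,i}\simeq W_{n,i}.
\]
By Proposition \ref{sub}, it remains to see that $W_{n,i}$ is irreducible. This is clear for $i=0$. For $i\geq1$ and $0\le j<i$ we have $q^nt^{i+j-1}=t^{j-m}\neq1$. Hence $D_{n,i}\neq0$, and Theorem B applies.

Suppose now that $t=1$. Then $q^n=1$, and $E$ commutes with $F$ by \eqref{EF}. Since $F$ is injective in degrees less than $m$, the kernel of $EF=FE$ on $U_{n,m-1}$ is $W_{n,m-1}$. Thus $\Rad=FW_{n,m-1}\simeq W_{n,m-1}$. This is a proper invariant subspace, and it contains all the others by Proposition \ref{sub}. We conclude by induction on $m$.
\end{proof}

\section{The Case $n=m+1$}

We show that point 1 of the Main Theorem fails for $(n,m)=(4,3)$ and $(n,m)=(5,4)$. Take $K=\mathbb C$, $t=1$ and $q=-\zeta$, where $\zeta$ is a primitive cube root of unity. As $q$ has order $6$, we have $D_{n,m}\neq0$ in both cases.

By Lemmas \ref{form} and \ref{eig}, the vectors $F^{d-a}x_a$, $0\le a\le d$, are nonzero eigenvectors of $EF$ with the distinct eigenvalues $(d-a+1)(1-q^2)$. So they form a basis of $U_{2,d}$. The operator $\s$ multiplies them by $\mu_a=\zeta^a$. Hence $\s^3=1$.

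By a theorem of Coxeter \cite{Cox}, the quotient of $B_n$ by the relation $\s_1^3=1$ has order $648$ for $n=4$ and order $155520=2^7\cdot3^5\cdot5$ for $n=5$. The degree of an irreducible complex representation of a finite group divides the order of the group. But $\dim W_{4,3}=10$ does not divide $648$, and $\dim W_{5,4}=35$ does not divide $155520$. Both representations are therefore reducible.

\end{document}
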